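# The Capacity of the Gaussian Cognitive Interference Channel to Within 0.19 Bits and New Exact Capacity Results

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Gaussian cognitive interference channel, two transmitter-receiver pairs share a medium and one transmitter knows both messages. The capacity region is open in much of the "strong interference" regime, where Rini, Tuninetti and Devroye determined it to within one bit/s/Hz. In this paper we reduce the gap to 0.19 bits/s/Hz per user, for all complex channel gains and all powers. The gap tends to zero as the cognitive power grows, uniformly in the other parameters. The main tool is a new outer bound, obtained by following the information about the cognitive message along a path of auxiliary receivers. The inner bound is an explicit Gaussian superposition and binning region, for which the constant cannot be lowered to 0.1. We also prove three exact results: a) we find the corner point of maximal cognitive rate for every channel, b) we give a necessary and sufficient condition for the "strong interference" outer bound to be tight, and c) under an explicit condition on the gains, we determine the capacity region in a neighborhood of that corner.

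## I. Introduction

The *cognitive interference channel*, introduced in [2], models one-sided cooperation between two interfering links. The *primary* transmitter knows only its own message. The *cognitive* transmitter knows both messages in advance, so it can relay the primary message and can pre-code against the primary signal.

When the cognitive transmitter is heard better at the primary receiver than at its own, these two roles conflict. The pre-coding that is best for the cognitive receiver can reduce what the primary receiver is able to decode. This paper gives an outer bound that accounts for this conflict.

### A. Past work

**Capacity results.** The capacity region of the Gaussian channel was found in "weak interference" in [3], [4], in "very strong interference" in [5], and in the "primary decodes cognitive" regime in [1]. Rini, Kurniawan and Goldsmith [7] enlarged the last two regimes by using different schemes on different parts of the boundary. Results for channels in which the cognitive receiver sees no interference appear in [1], [8], [9].

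**Outer bounds.** The "strong interference" outer bound is due to Marić et al. [5], [6]. It was tightened in [1], [8] by letting the transmitters cooperate fully, which gives a broadcast channel with degraded message sets.

**Achievable rate regions.** A general inner bound is derived in [10] and specialized to Gaussian noise in [1]. Numerical examples in [1] show that a pre-coding parameter other than Costa's [13] can help. Combining superposition at the primary encoder with binning at the cognitive encoder is optimal for a class of discrete Z channels [11].

**Constant gap results.** Capacity is determined to within one bit/s/Hz in [1, Th. VI.1] and to within a factor two in [1, Th. VI.3]. Related results for a common cognitive message are in [12]. We know of no smaller published additive gap that holds for all parameters.

**Converse techniques.** We use the relation between mutual information and mean-square error of [14], [15]. It has been integrated along paths of channels to prove converses for broadcast channels, for instance in [16]. We also draw on channel enhancement [17] and on auxiliary receivers [18].

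### B. Contributions

A) **We derive a new outer bound (Th. III.2).** It follows from a differential inequality along a path of receivers that joins the cognitive output to the primary input.

B) **We give an explicit Gaussian inner bound (Th. IV.1).** It is extracted from the region of [10], in a form that can be compared directly with the outer bound.

C) **We prove exact capacity results for complex gains (Section V).** These are the corner point of every channel, the necessity of the sufficient condition identified in [7], and the capacity region near the corner.

D) **We determine capacity to within 0.19 bits/s/Hz per user for all parameters (Th. VI.1).** This is the main result. It amounts to 0.095 bits per real dimension, against 0.5 in [1]. If the whole loss is charged to the cognitive user, the gap is 0.29 bits/s/Hz, against 1 in [1]. The gap is also $O(\sqrt{\log P_1/P_1})$ uniformly in all other parameters, where $P_1$ is the cognitive power.

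E) **We show that the constant is within a factor two of the best possible for this inner bound (Th. VI.3).**

### C. Organization

Section II describes the model and introduces a Gaussian parameterization. Sections III and IV contain the outer and inner bounds. Section V proves the exact results and Section VI the gap results. Section VII concludes. Three proofs are deferred to the Appendices.

## II. Gaussian channel model and known results

### A. Notation

- Logarithms are natural, and rates are in nats unless bits are specified.
- $\bar x=1-x$ and $[x]^+=\max\{x,0\}$.
- Matrices are $2\times2$. $A^*$ is the conjugate transpose, $[A]_{jk}$ is an entry, and $\preceq$ is the positive semidefinite order.
- $e_1,e_2$ are the standard column vectors. All Gaussian variables are proper complex with zero mean.

### B. Gaussian CIFC

The Gaussian cognitive interference channel (G-CIFC) in standard form is

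$$Y_1=X_1+aX_2+Z_1,\qquad Y_2=|b|X_1+X_2+Z_2, \tag{1}$$

with $a\in\mathbb C$ and $Z_j\sim\mathcal N_{\mathbb C}(0,1)$. The messages $W_1,W_2$ are independent and uniform. A code of length $n$ has inputs $X_1^n(W_1,W_2)$ and $X_2^n(W_2)$ with $\frac1n\sum_t\mathbb E|X_{j,t}|^2\le P_j$. Receiver $j$ decodes $W_j$. The capacity region $\boldsymbol C$ is the closure of the set of rate pairs achievable with vanishing error probability. We write $X=(X_1,X_2)^T$.

Capacity is known for $|b|\le1$ [3], [4]. It is also known if $P_1P_2=0$, when (1) is a point-to-point or a degraded broadcast channel. *From now on $|b|>1$ and $P_1,P_2>0$.*

### C. Known results for the G-CIFC

For $\alpha\in[0,1]$ define

$$\begin{aligned}
\Sigma_1(\alpha)&=1+P_1+|a|^2P_2+2\,\mathrm{Re}\{a\}\sqrt{\bar\alpha P_1P_2},\\
\Sigma_2(\alpha)&=1+|b|^2P_1+P_2+2|b|\sqrt{\bar\alpha P_1P_2},\\
Q(\alpha)&=(1+\alpha P_1)\big|1-a|b|\big|^2P_2-(|b|^2-1)\Sigma_1(\alpha).
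\end{aligned}\tag{2}$$

**Theorem II.1. "Strong interference" outer bound of [6]; see [1, Th. II.2].** *$\boldsymbol C$ is contained in the union $\mathcal R^{(\mathrm{SI})}$ over $\alpha\in[0,1]$ of the regions*

$$R_1\le\log(1+\alpha P_1),\qquad R_1+R_2\le\log\Sigma_2(\alpha). \tag{3}$$

**Theorem II.2. Superposition and binning [10].** *Let $(U,V,X)$ be jointly Gaussian and meet the power constraints, with $L=I(U;X_2|V)$ finite. Then $(R_1,R_{2c}+R_{2p})\in\boldsymbol C$ for all nonnegative rates such that*

$$\begin{aligned}
R_1+L&\le I(U;Y_1|V), &&\text{(4a)}\\
R_{2c}+R_1+L&\le I(U,V;Y_1), &&\text{(4b)}\\
R_{2p}&\le I(X;Y_2|U,V)+L, &&\text{(4c)}\\
R_1+R_{2p}&\le I(X;Y_2|V), &&\text{(4d)}\\
R_1+R_{2c}+R_{2p}&\le I(X;Y_2), &&\text{(4e)}\\
R_1&\le I(X_1;Y_2|X_2,V). &&\text{(4f)}
\end{aligned}$$

This is [1, Cor. IV.1] with $U_{2c}=V$, $U_{1c}=U$, $U_{2pb}=X_1$, constant $U_{1pb}$, and $R_{1pb}=R_{2pb}=0$.

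### D. A Gaussian parameterization

Fix an input covariance matrix $K\succ0$ and put $p=K_{11}-|K_{12}|^2/K_{22}$. Define $\xi=(\xi_1,\xi_2)^T$ by

$$X_1=\sqrt p\,\xi_1+\frac{K_{12}}{\sqrt{K_{22}}}\,\xi_2,\qquad X_2=\sqrt{K_{22}}\,\xi_2. \tag{5}$$

Then $Y_j=g_j\xi+Z_j$, where $g_1=(\sqrt p,c_1)$, $g_2=(|b|\sqrt p,c_2)$, and

$$c_1=\frac{K_{12}+aK_{22}}{\sqrt{K_{22}}},\qquad c_2=\frac{|b|K_{12}+K_{22}}{\sqrt{K_{22}}}.$$

Let $\Pi_j=g_j^*g_j$ and $\Sigma_j=1+|g_j|^2$.

For $\Pi\succeq0$, the *receiver with precision $\Pi$* observes $F_\Pi=\Pi^{1/2}\xi+Z$, with $Z\sim\mathcal N_{\mathbb C}(0,I)$. Passing to sufficient statistics shows that $Y_j$ is equivalent to $F_{\Pi_j}$. Likewise, $F_{\Pi+H}$ is equivalent to the pair $(F_\Pi,F_H)$ with independent noises.

Suppose now that $\xi\sim\mathcal N_{\mathbb C}(0,I)$. Then $\mathrm{Cov}(\xi|F_\Pi)=M(\Pi):=(I+\Pi)^{-1}$. We set

$$M_j=M(\Pi_j)=I-\Pi_j/\Sigma_j\quad(j=1,2),\qquad M_0=\mathrm{Cov}(\xi|X_2)=e_1e_1^*.$$

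A direct computation gives

$$M_1=\frac{M_0}{1+p}+\frac{1+p}{\Sigma_1}\,ww^*,\qquad w=\Big(-\frac{\sqrt p\,c_1}{1+p},\,1\Big)^T. \tag{6}$$

The letter $u$ always denotes a row vector with $|u|\le1$. Let $U_u=u\xi+\sqrt{1-|u|^2}\,Z_0$, with $Z_0$ an independent standard Gaussian. Define

$$B_u=I-u^*u,\qquad \Phi_u(M)=1-|u|^2+uMu^*,\qquad D_u(M)=\frac{Mu^*uM}{\Phi_u(M)}. \tag{7}$$

Then $B_u=\mathrm{Cov}(\xi|U_u)$. For $M=M(\Pi)$ we have $\Phi_u(M)=\mathrm{Var}(U_u|F_\Pi)$ and $M-D_u(M)=\mathrm{Cov}(\xi|F_\Pi,U_u)$. The chain rule for mutual information gives, for $H\succeq0$,

$$\begin{aligned}
\det(I+B_u\Pi)&=\Phi_u(M)\det(I+\Pi),\\
\det(I+B_u(\Pi+H))&=\det(I+B_u\Pi)\,\det\big(I+(M-D_u(M))H\big).
\end{aligned}\tag{8}$$

Both our bounds are expressed through the functions

$$r(u)=\frac{\Phi_u(M_0)}{\Phi_u(M_1)},\qquad s(u)=\Sigma_1\max_{0\preceq B\preceq B_u}\frac{1+g_2Bg_2^*}{1+g_1Bg_1^*}. \tag{9}$$

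Note that $\log r(u)=I(U_u;Y_1)-I(U_u;X_2)$. Define

$$\begin{aligned}
\mathcal S(K)&=\{(r,s)\in\mathbb R^2:\ r\le r(u),\ s\le s(u)\text{ for some }u\},\\
\mathcal R(K)&=\{(R_1,R_2)\in\mathbb R_+^2:\ (e^{R_1},e^{R_1+R_2})\in\mathcal S(K),\ R_1+R_2\le\log\Sigma_2\}.
\end{aligned}\tag{10}$$

The **Gaussian region** $\mathcal R^{(\mathrm G)}$ is the closure of the union of $\mathcal R(K)$ over all $K\succ0$ with $K_{11}\le P_1$ and $K_{22}\le P_2$.

**Lemma II.3. Properties of the parameterization.** *Let $\mathcal H=\{H\succeq0:\Pi_1+H\succeq\Pi_2\}$.*

*(a) $s(u)=\Sigma_1\inf_{H\in\mathcal H}\det\big(I+(M_1-D_u(M_1))H\big)$.*

*(b) Let $0\prec M\preceq I$ and $0\preceq D\preceq M$, and let $A$ be Hermitian with $\det A\le0$. Then some $u$ satisfies $D_u(M)\preceq D$ and $\mathrm{tr}(D_u(M)A)\ge\mathrm{tr}(DA)$.*

*(c) $\mathcal S(K)$ is closed, convex, and bounded above in each coordinate.*

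*(d) $r(0)=1$ and $s(0)\ge\Sigma_2$. Moreover $r(u)\le1+p$, with equality exactly when $u$ is a unit vector $u_0$ with $u_0w=0$. For this vector, $D_{u_0}(M_1)=M_0/(1+p)$ and*

$$s(u_0)=\max\Big\{\Sigma_1,\ \Sigma_2+\frac{p\,Q}{1+p}\Big\},\qquad Q=(1+p)\big|1-a|b|\big|^2K_{22}-(|b|^2-1)\Sigma_1. \tag{11}$$

*Proof:* See Appendix A. ■

Part (a) is a two-dimensional form of the known min-max identity for Gaussian wiretap channels [19]. The vector $u_0$ gives Costa's pre-coding.

Let $K_\alpha$ be the matrix with diagonal $(P_1,P_2)$ and $K_{12}=\sqrt{\bar\alpha P_1P_2}$. For $K=K_\alpha$ we have $p=\alpha P_1$, and $\Sigma_1,\Sigma_2,Q$ agree with (2).

## III. Outer bounds

The bounds of this section hold for each individual code. For a code of length $n$ put

$$\hat R_j=\tfrac1nI(W_j;Y_j^n),\qquad \hat K=\tfrac1n\textstyle\sum_t\mathbb E[X_tX_t^*].$$

By Fano's inequality, every $(R_1,R_2)\in\boldsymbol C$ admits a sequence of codes with $\liminf\hat R_j\ge R_j$ for $j=1,2$.

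We say that $K\succ0$ *dominates* the code if $K\succeq\hat K$. The *full-power matrix* of a code is obtained by raising the diagonal of $\hat K$ to $(P_1,P_2)$. If this matrix is singular, then $X_1^n$ is a multiple of $X_2^n$ and $\hat R_1=0$. Hence it dominates the code whenever $\hat R_1>0$.

### A. Auxiliary receivers

Fix a code and a dominating $K$, and define $\xi_t$ from $X_t$ by (5). Then $\frac1n\sum_t\mathbb E[\xi_t\xi_t^*]\preceq I$, and $\xi_2^n$ is independent of $W_1$. Apply the receiver $F_\Pi$ to each letter and set

$$J(\Pi)=\tfrac1nI(W_1;F_\Pi^n).$$

This function is continuous and nondecreasing in $\Pi$, and $J(\Pi_1)=\hat R_1$.

**Lemma III.1. Bounds at one receiver.**

*(a) $\hat R_1+\hat R_2\le\log\Sigma_2$ and $J(\Pi)\le\log(1+[\Pi]_{11})$. In particular,*

$$M(\Pi)\succeq\kappa M_0\ \Longrightarrow\ e^{-J(\Pi)}\ge\kappa. \tag{12}$$

*(b) At each $\Pi\succ0$ we have $dJ=\mathrm{tr}(D\,d\Pi)$ for a matrix $0\preceq D\preceq M(\Pi)$. For every $H\succeq0$ with $\Pi+H\succeq\Pi_2$,*

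$$e^{\hat R_2+J(\Pi)}\le\det(I+\Pi)\,\det\big(I+(M(\Pi)-D)H\big). \tag{13}$$

*Proof:* (a) Given $W_2$, the output $Y_1^n$ is stochastically degraded with respect to $Y_2^n$. So $n\hat R_1\le I(W_1;Y_2^n|W_2)$, and

$$n(\hat R_1+\hat R_2)\le I(W_1,W_2;Y_2^n)\le n\log\Sigma_2.$$

Next, $nJ(\Pi)\le I(\xi_1^n;F_\Pi^n|\xi_2^n)\le n\log(1+[\Pi]_{11})$. This gives (12), because $M\succeq\kappa e_1e_1^*$ implies $\kappa[M^{-1}]_{11}\le1$.

(b) Let $J_2(\Pi)=\frac1nI(\xi^n;F_\Pi^n|W_1)$. Then

$$J(\Pi)+J_2(\Pi)=\tfrac1nI(\xi^n;F_\Pi^n)\le\log\det(I+\Pi).$$

Let $C$ and $C'$ be the error covariance matrices of the conditional-mean estimates of $\xi_t$ from $F_\Pi^n$ and from $(F_\Pi^n,W_1)$, averaged over $t$. Comparison with the linear estimate $M(\Pi)\Pi^{1/2}F_{\Pi,t}$ gives $0\preceq C'\preceq C\preceq M(\Pi)$.

By [15], the gradient of the mutual information of a vector Gaussian channel with respect to its precision matrix is the error covariance matrix. Thus $J+J_2$ has gradient $C$ and $J_2$ has gradient $C'$. It follows that $D=C-C'$ and $C'\preceq M(\Pi)-D$.

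Finally, the maximum entropy bound and the concavity of $\log\det$ give

$$\hat R_2\le J_2(\Pi_2)\le J_2(\Pi+H)=J_2(\Pi)+\tfrac1nI(\xi^n;F_H^n|F_\Pi^n,W_1)\le J_2(\Pi)+\log\det(I+C'H).$$

Adding $J(\Pi)$ to both sides proves (13). ■

Inequality (13) says that a large primary rate limits the gradient of $J$ at every receiver. But $J$ must fall from $\hat R_1$ to $0$ as the receiver is deformed from $Y_1$ to $X_2$. The next theorem combines these two facts.

### B. The interpolation outer bound

For $0<\lambda<1$ define

$$\psi(\lambda)=\int_0^1\frac{t\,dt}{\lambda+\bar\lambda t}=\frac{1-\lambda+\lambda\log\lambda}{(1-\lambda)^2}. \tag{14}$$

This function decreases from $\psi(0)=1$ to $\psi(1)=1/2$.

**Theorem III.2. Interpolation outer bound.** *Let $K$ dominate the code. If $\lambda,\mu>0$ satisfy $\lambda r(u)+\mu s(u)\le1$ for all $u$, then*

$$\lambda e^{\hat R_1}+\psi(\lambda)\,\mu\,e^{\hat R_1+\hat R_2}\le1. \tag{15}$$

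*Proof:* Taking $u=0$ shows that $\lambda<1$. For $0<\theta\le1$ let

$$M_\theta=\theta M_1+\bar\theta M_0,\qquad \Pi(\theta)=M_\theta^{-1}-I,\qquad h(\theta)=J(\Pi(\theta)).$$

For $\theta<1$ we have $I-M_\theta=\theta\Pi_1/\Sigma_1+\bar\theta e_2e_2^*\succ0$, so $\Pi(\theta)\succ0$. Also $h(1)=\hat R_1$. By (12), $e^{-h(\theta)}\ge\bar\theta$, so $h(0^+)=0$. Fix $\theta\in(0,1)$.

*Bound on the derivative.* We have $\Pi'(\theta)=M_\theta^{-1}(M_0-M_1)M_\theta^{-1}$. The matrix $M_0-M_1=\Pi_1/\Sigma_1-e_2e_2^*$ is a difference of two positive semidefinite matrices of rank one, so $\det\Pi'(\theta)\le0$.

Apply Lemma II.3(b) to the gradient $D$ of $J$ at $\Pi(\theta)$. We obtain a vector $u$, depending on $\theta$, with $D_u(M_\theta)\preceq D$ and

$$h'(\theta)\le\frac{u(M_0-M_1)u^*}{\Phi_u(M_\theta)}=\frac{r(u)-1}{m},\qquad m:=\frac{\Phi_u(M_\theta)}{\Phi_u(M_1)}=\theta+\bar\theta r(u). \tag{16}$$

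*Bound on the primary rate.* Choose $\nu>0$ so that $1+\nu[M_1]_{22}=1/\theta$. The rank-one inversion formula and (6) give

$$M(\Pi_1+\nu e_2e_2^*)=\theta M_1+\frac{\bar\theta}{1+p}M_0\preceq M_\theta.$$

Hence, for each $H\in\mathcal H$, the matrix $\tilde\Pi=\Pi_1+H+\nu e_2e_2^*$ satisfies $\tilde\Pi\succeq\Pi(\theta)$ and $\tilde\Pi\succeq\Pi_2$. Apply (13) with increment $\tilde\Pi-\Pi(\theta)$, replace $D$ by the smaller matrix $D_u(M_\theta)$, and use (8). This yields

$$\Phi_u(M_\theta)\,e^{\hat R_2+h}\le\det(I+B_u\tilde\Pi).$$

Since $M(\Pi_1+H)\preceq M_1$, (8) also gives

$$\begin{aligned}
\det(I+B_u\tilde\Pi)&\le(1+\nu[M_1]_{22})\det(I+B_u(\Pi_1+H))\\
&=\theta^{-1}\,\Phi_u(M_1)\,\Sigma_1\det\big(I+(M_1-D_u(M_1))H\big).
\end{aligned}$$

Taking the infimum over $H$ and using Lemma II.3(a), we get

$$\theta\,e^{\hat R_2+h}\le s(u)/m. \tag{17}$$

*Integration.* From (16), $1+\theta h'\le r(u)/m$ and $1/m\le1-\bar\theta h'$. Together with (17) and the hypothesis, these imply

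$$\lambda(1+\theta h')+\mu\theta e^{\hat R_2+h}\le\frac{\lambda r(u)+\mu s(u)}{m}\le1-\bar\theta h'.$$

The two ends no longer involve $u$. The inequality between them is equivalent to

$$\frac{d}{d\theta}\,\frac{e^{-h(\theta)}}{1-\bar\lambda\theta}\ \ge\ \frac{\mu e^{\hat R_2}\,\theta}{(1-\bar\lambda\theta)^2}.$$

Since $\int_0^1\theta(1-\bar\lambda\theta)^{-2}d\theta=\psi(\lambda)/\lambda$, integration gives $e^{-\hat R_1}/\lambda-1\ge\mu e^{\hat R_2}\psi(\lambda)/\lambda$. This is (15). ■

### C. An outer bound along rank-one directions

The loss $\psi$ comes from the factor $\theta$ in (17). Along rank-one directions there is no such factor. The resulting bound resembles Costa's entropy power inequality [20], and is used for Th. V.4.

**Lemma III.3. Chord bound.** *Let $K$ dominate the code. Let $0\prec N_0\preceq M_2$ and $N_\tau=N_0+\tau\Delta$, with $\Delta\succeq0$ of rank one. Put $E(\tau)=\exp(-J(N_\tau^{-1}-I))$. If $t\ge1$ and $N_t\prec I$, then*

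$$E(1)\ge\frac1tE(t)+\Big(1-\frac1t\Big)e^{\hat R_2}\det N_0. \tag{18}$$

*Proof:* For $\tau\in[1,t]$ take $\Pi=N_\tau^{-1}-I$ and the rank-one matrix $H=N_0^{-1}-N_\tau^{-1}$. Then $\Pi+H\succeq\Pi_2$. Let $\gamma=1+\mathrm{tr}(N_\tau H)=\det N_\tau/\det N_0$.

The inversion formula gives $\tau\Delta=N_\tau HN_\tau/\gamma$, and therefore $\tau E'=E\,\mathrm{tr}(DH)/\gamma$. So (13) reads $e^{\hat R_2}\det N_0\le E-\tau E'$. This says that $(E(\tau)-e^{\hat R_2}\det N_0)/\tau$ is nonincreasing, which gives (18). ■

## IV. Inner bounds

The region (10) has no constraint corresponding to (4d). We show that a suitable choice of auxiliary variables makes that constraint redundant.

**Theorem IV.1. Achievability of the Gaussian region.** $\mathcal R^{(\mathrm G)}\subseteq\boldsymbol C$.

*Proof:* Let $(R_1,R_2)\in\mathcal R(K)$, with the corresponding $u$ and maximizing $B$ in (9). If $R_1=0$, a point-to-point code suffices, so assume $R_1>0$. Since $\boldsymbol C$ is closed, we may assume $0\prec B\prec B_u$. To arrange this, replace $u$ by $\sqrt{1-2\epsilon}\,u$ and $B$ by $(1-2\epsilon)B+\epsilon I$, and lower the rates slightly.

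*Choice of auxiliary variables.* Write $\xi=T+\xi'$, with independent Gaussian terms of covariances $I-B$ and $B$. Since $u^*u\prec I-B$, the variable $U_u$ can be realized as $u(I-B)^{-1}T$ plus independent noise.

The matrices $\mathrm{Cov}(T|X_2)$ and $\mathrm{Cov}(T|Y_1)$ are positive definite, so they can be diagonalized simultaneously by congruence. This gives an invertible linear image $(U,V)$ of $T$ whose two entries are independent given $X_2$ and also given $Y_1$. Label them so that $\varrho=\mathrm{Var}(U|X_2)/\mathrm{Var}(U|Y_1)$ is the larger of the two variance ratios. Then $1<r(u)\le\max\{1,\varrho\}$, so

$$R_1\le\log\varrho=I(U;Y_1)-I(U;X_2)=I(U;Y_1|V)-I(U;X_2|V).$$

Since $\mathrm{Cov}(\xi|U,V)=B$, the sum-rate constraints in (10) read

$$R_1+R_2\le\min\{I(X;Y_2),\ I(U,V;Y_1)+I(X;Y_2|U,V)\}. \tag{19}$$

*Case 1: $I(U;Y_1)\ge I(U;Y_2)$.* Replace $V$ by a constant. Then (19) remains true, because $I(U;Y_1)+I(X;Y_2|U)\ge I(X;Y_2)$.

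*Case 2: $I(U;Y_1)<I(U;Y_2)$.* Keep $V$. Here $\mathrm{Var}(U|Y_2,V)\le\mathrm{Var}(U|Y_1)=\mathrm{Var}(U|Y_1,V)$, so $I(U;Y_1|V)\le I(U;Y_2|V)$.

*Verification of Th. II.2.* In both cases (4a) and (4e) hold. Constraint (4f) follows from (4a), since

$$I(U;Y_1|V)-L\le I(X_1;Y_1|X_2,V)\le I(X_1;Y_2|X_2,V).$$

Put $R_{2p}=[R_1+R_2+L-I(U,V;Y_1)]^+$, which is at most $R_2$ by (4a), and put $R_{2c}=R_2-R_{2p}$. Then (4b) holds, and (4c) follows from (19). In Case 1, (4d) follows from (4e). In Case 2, it follows by adding (4a) and (4c). ■

## V. New capacity results

### A. The corner point and the "strong interference" outer bound

The first two results rest on the following fact. At the interference-free cognitive rate, no code improves on the sum rate $\log s(u_0)$.

**Lemma V.1.** *Consider a sequence of codes whose dominating matrices converge to $K\succ0$. If $\hat R_1\to\log(1+p)$, then $\limsup(\hat R_1+\hat R_2)\le\log s(u_0)$. Here $p$ and $s(u_0)$ are computed for $K$.*

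*Proof:* Fix $H\in\mathcal H$ and $\nu>0$, and let $\Pi^\nu=\Pi_1+\nu e_2e_2^*\succ0$, all computed for the limit $K$. Take a closed ball of positive definite matrices centered at $\Pi^\nu$. For each code, maximize over this ball the function

$$J(\Pi)-\log(1+[\Pi]_{11})-\|\Pi-\Pi^\nu\|_{\mathrm F}^2 .$$

By Lemma III.1(a), the function is at most $-\|\Pi-\Pi^\nu\|_{\mathrm F}^2$. At the code's own matrix $\Pi_1+\nu e_2e_2^*$ we have $J\ge\hat R_1$, so the value there tends to zero. Hence the maximizers converge to $\Pi^\nu$, and the values of $J$ at the maximizers converge to $\log(1+p)$.

The maximizers are eventually interior, so the gradient of the function vanishes there. The gradients $D$ of $J$ at these points therefore converge to $M_0/(1+p)=D_{u_0}(M_1)$.

Apply (13) at the maximizers with increment $H+\nu I$, which is admissible for all but finitely many codes. Pass to the limit along the sequence and then let $\nu\to0$. We obtain

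$$\limsup e^{\hat R_1+\hat R_2}\le\Sigma_1\det\big(I+(M_1-D_{u_0}(M_1))H\big).$$

The claim follows from Lemma II.3(a). ■

**Theorem V.2. The corner point.** *At the maximal cognitive rate $R_1=\log(1+P_1)$, the largest primary rate in $\boldsymbol C$ is*

$$R_2=\log\min\Big\{\Sigma_2(1),\ \max\Big\{\Sigma_1(1),\ \Sigma_2(1)+\frac{P_1Q(1)}{1+P_1}\Big\}\Big\}-\log(1+P_1).$$

*Proof:* Achievability follows from Th. IV.1 with $K=\mathrm{diag}(P_1,P_2)$ and $u=u_0$. Conversely, if $\hat R_1\to\log(1+P_1)$, the bound $\hat R_1\le\log(1+p)$ forces the full-power matrices to converge to $\mathrm{diag}(P_1,P_2)$. Now apply Lemma V.1, (11) and Lemma III.1(a). ■

**Theorem V.3. Tightness of the "strong interference" outer bound.** *$\boldsymbol C=\mathcal R^{(\mathrm{SI})}$ if and only if, for every $\alpha\in(0,1]$,*

$$\Sigma_1(\alpha)\ge\Sigma_2(\alpha)\quad\text{or}\quad Q(\alpha)\ge0. \tag{20}$$

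*Proof:* By (11), condition (20) says that $s(u_0)\ge\Sigma_2$ for $K=K_\alpha$. In that case $\mathcal R(K_\alpha)$ contains the region (3). Since $\boldsymbol C$ is closed, this proves sufficiency.

Conversely, suppose that the point with equality in both constraints of (3) belongs to $\boldsymbol C$. By Lemma III.1(a), the full-power matrices of the corresponding codes satisfy

$$\limsup|K_{12}|\le\sqrt{\bar\alpha P_1P_2}\le\liminf\mathrm{Re}\,K_{12}.$$

So they converge to $K_\alpha$, and Lemma V.1 gives $\Sigma_2\le s(u_0)$. ■

Sufficiency was shown in [7], building on [1], [5]. The new part is necessity: no coding scheme attains $\mathcal R^{(\mathrm{SI})}$ on any other channel.

### B. Capacity near the corner point

**Theorem V.4. Capacity at high cognitive rates.** *Suppose that*

$$\big|1+P_1(1-a|b|)\big|>|a|. \tag{21}$$

*Then there is an $\epsilon>0$, depending on the channel, such that $\boldsymbol C$ and $\mathcal R^{(\mathrm G)}$ coincide on the set $R_1>\log(1+P_1)-\epsilon$.*

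*Proof:* See Appendix B. ■

When $|b|P_1>1$, condition (21) holds for all complex $a$ outside one bounded disc.

## VI. Capacity to within a constant gap

### A. Additive gap

We now compare Th. III.2 with Th. IV.1.

**Theorem VI.1. Additive gap.** *Measure rates in bits/s/Hz. For every $(R_1,R_2)\in\boldsymbol C$, the achievable region $\mathcal R^{(\mathrm G)}$ contains each of the pairs*

*(i) $\big([R_1-0.19]^+,\ [R_2-0.19]^+\big)$,*

*(ii) $\big([R_1-0.29]^+,\ R_2\big)$,*

*(iii) $\big(R_1,\ [R_2+\log_2\psi(2^{-R_1})]^+\big)$.*

*In particular, the capacity region of every G-CIFC is determined to within 0.19 bits/s/Hz per user. The loss in (iii) is $O(R_12^{-R_1})$ as $R_1\to\infty$.*

*Proof:* We work in nats. The case $R_1=0$ follows from Th. II.1 and Lemma II.3(d). Since $\mathcal R^{(\mathrm G)}$ is closed and stable under lowering rates, it suffices to treat the pair $(\hat R_1,\hat R_2)$ of a code with dominating matrix $K$. We show that the reduced pairs lie in $\mathcal R(K)$.

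By Lemma II.3(d), $\mathcal R(K)$ contains $(0,\log\Sigma_2)$ and $(\log(1+p),0)$. This settles the cases in which a coordinate is truncated at zero. The constraint $R_1+R_2\le\log\Sigma_2$ holds by Lemma III.1(a). It remains to check membership in $\mathcal S(K)$.

*Separation.* We claim that $(xe^{\hat R_1},ye^{\hat R_1+\hat R_2})\in\mathcal S(K)$ whenever $x,y\in(0,1]$ satisfy

$$x+\bar\lambda\,[y-x\psi(\lambda)]^+\le1\qquad\text{for all }0<\lambda\le\frac1{1+p}. \tag{22}$$

Suppose not. By Lemma II.3(c), a line separates the point strictly from $\mathcal S(K)$. Its coefficients are nonnegative, and a small perturbation makes them positive. So there are $\lambda,\mu>0$ with $\lambda r(u)+\mu s(u)\le1$ for all $u$, and

$$x\lambda e^{\hat R_1}+y\beta>1,\qquad\beta:=\mu e^{\hat R_1+\hat R_2}.$$

Taking $u=u_0$ gives $\lambda\le1/(1+p)$. Taking $u=0$ gives $\beta\le\mu\Sigma_2\le\bar\lambda$. By Th. III.2 and (22),

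$$x\lambda e^{\hat R_1}+y\beta\le x+\beta\,(y-x\psi(\lambda))\le1,$$

a contradiction.

*Choice of $x$ and $y$.* Let

$$f(\lambda)=1-\bar\lambda\psi(\lambda)=\frac{\lambda\log(1/\lambda)}{1-\lambda}=\int_0^1\frac{\lambda\,dt}{t+\bar t\lambda}.$$

The integrand is concave in $\lambda$, so $f$ is concave. Its derivative is $(\log(1/\lambda)-\bar\lambda)/\bar\lambda^2$. The tangents at $\lambda=0.4$ and $\lambda=0.32$ give, on $(0,1)$,

$$f(\lambda)\le0.260+0.879\lambda,\qquad f(\lambda)\le0.219+\lambda.$$

For (i), take $x=2^{-0.19}<0.877$ and $y=x^2$. Condition (22) becomes $f(\lambda)+\bar\lambda x\le1/x$. The left side is at most $1.139$, and the right side exceeds $1.140$.

For (ii), take $x=y=2^{-0.29}$. Condition (22) becomes $1+f(\lambda)-\lambda\le2^{0.29}$. The left side is at most $1.219$, and the right side exceeds $1.222$.

For (iii), take $x=1$ and $y=\psi(1/(1+p))$. Then (22) holds because $\psi$ is decreasing. Moreover $y\ge\psi(e^{-\hat R_1})$, since $\hat R_1\le\log(1+p)$. ■

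### B. Additional constant gap results

**Corollary VI.2. Uniformly vanishing gap.** *For every $q>0$, the gap between $\boldsymbol C$ and $\mathcal R^{(\mathrm G)}$ is at most*

$$\log\Big(1+\frac q{P_1}\Big)-\log\Big(1-\frac{\log(1+q)}q\Big)$$

*nats per user. In particular it is $O(\sqrt{\log P_1/P_1})$ as $P_1\to\infty$, uniformly in $a$, $|b|$ and $P_2$.*

*Proof:* Add $qe_1e_1^*$ to the full-power matrix of a code. The resulting matrix $K$ dominates the code and has $p\ge q$. By the proof of (iii), the code's pair enters $\mathcal R(K)$ once $\hat R_2$ is reduced by $-\log\psi(1/(1+q))$. This is at most the second term above, because $\psi\ge1-f$.

Let $\kappa=P_1/(P_1+q)$. Then $\kappa K$ meets the power constraints. Passing from $K$ to $\kappa K$ replaces $g_j$ by $\sqrt\kappa\,g_j$. By (8), $r(u)=\Phi_u(M_0)\Sigma_1/(1+g_1B_ug_1^*)$. So $r(u)$ and $\Sigma_2$ are multiplied by at least $\kappa$, and $s(u)$ by at least $\kappa^2$. This costs at most $\log(1/\kappa)$ per user. The last claim follows with $q=\sqrt{P_1\log P_1}$. ■

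**Theorem VI.3. Limit of the inner bound.** *Th. VI.1(i) is false with $0.1$ in place of $0.19$, even if $\mathcal R^{(\mathrm G)}$ is replaced by its convex hull.*

*Proof:* See Appendix C. ■

## VII. Conclusion and Future Work

We determined the capacity region of the G-CIFC to within 0.19 bits/s/Hz per user for all parameters. We also found the corner point exactly, characterized the channels on which the "strong interference" outer bound is tight, and obtained the exact region near the corner under (21).

The exact capacity region remains open in general, and we have not improved the multiplicative factor two of [1] at low SNR. The worst-case gap of $\mathcal R^{(\mathrm G)}$ lies between 0.1 and 0.19 bits. Appendix C shows that a much smaller gap requires a larger inner bound, for example one with power control. On the converse side, Lemma III.1 applies along any path of receivers, and we have used only straight lines.

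## Appendix A. Proof of Lemma II.3

(a) Let $\Gamma=\Pi_2-\Pi_1$, so that $\det\Gamma\le0$. For $C\succeq0$, let $\Lambda(C)\ge0$ be the larger eigenvalue of $C^{1/2}\Gamma C^{1/2}$. We first show that

$$1+\Lambda(C)=\inf_{H\in\mathcal H}\big(1+\mathrm{tr}(CH)\big)=\inf_{H\in\mathcal H}\det(I+CH). \tag{23}$$

For $H\in\mathcal H$ we have $\det(I+CH)\ge1+\mathrm{tr}(CH)\ge1+\Lambda(C)$. If $C\succ0$, choose $H$ so that $C^{1/2}HC^{1/2}$ is the positive part of $C^{1/2}\Gamma C^{1/2}$. This $H$ has rank at most one and gives equality. For singular $C$, apply this to $C+\epsilon I$ and use monotonicity in $C$.

Now let $G=I+B_u^{1/2}\Pi_1B_u^{1/2}$ and $C=M_1-D_u(M_1)=B_u^{1/2}G^{-1}B_u^{1/2}$. For $B=B_u^{1/2}vv^*B_u^{1/2}$ with $|v|=1$, the ratio in (9) equals

$$1+\frac{v^*B_u^{1/2}\Gamma B_u^{1/2}v}{v^*Gv},$$

whose maximum over $v$ is $1+\Lambda(C)$. For any $0\preceq B\preceq B_u$ and $H\in\mathcal H$, the ratio is at most

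$$\frac{\det(I+B(\Pi_1+H))}{\det(I+B\Pi_1)}=\det\big(I+B(I+\Pi_1B)^{-1}H\big)\le\det(I+CH),$$

because the error covariance $B(I+\Pi_1B)^{-1}$ increases with $B$. Hence $s(u)=\Sigma_1(1+\Lambda(C))$, and (a) follows from (23).

(b) The smaller eigenvalue of $D^{1/2}AD^{1/2}$ is nonpositive. Let $v$ be a unit eigenvector for the larger one, and put $D'=D^{1/2}vv^*D^{1/2}$. Then $D'\preceq D$ and $\mathrm{tr}(D'A)\ge\mathrm{tr}(DA)$.

Write $D'=My^*yM$ for a row vector $y$. Since $D'\preceq M$, we have $yMy^*\le1$. The vector $u=y/\sqrt{1+y(I-M)y^*}$ then satisfies $|u|\le1$ and $D_u(M)=D'$.

(c) Let $A=M_1^{-1}(M_0-M_1)M_1^{-1}$, which has $\det A\le0$. On the compact convex set $0\preceq D\preceq M_1$ define

$$\tilde r(D)=1+\mathrm{tr}(DA),\qquad\tilde s(D)=\Sigma_1\big(1+\Lambda(M_1-D)\big).$$

The first function is affine. The second is continuous, and by (23) it is concave and nonincreasing. At $D=D_u(M_1)$ they equal $r(u)$ and $s(u)$. By (b), every pair $(\tilde r(D),\tilde s(D))$ is dominated by some $(r(u),s(u))$. So $\mathcal S(K)$ is the set of points dominated by some $(\tilde r(D),\tilde s(D))$, which proves (c).

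(d) For $u=0$, take $B=I$ in (9). Next, (6) gives

$$\Phi_u(M_1)=\frac{\Phi_u(M_0)+p(1-|u|^2)}{1+p}+\frac{1+p}{\Sigma_1}|uw|^2,$$

which proves the statement about $r$. It also gives $M_1u_0^*=M_0u_0^*/(1+p)$, whence $D_{u_0}(M_1)=M_0/(1+p)$. Thus $M_1-D_{u_0}(M_1)=(1+p)ww^*/\Sigma_1$, and

$$s(u_0)=\Sigma_1+\frac{\big[\,|(1+p)c_2-p|b|c_1|^2-|c_1|^2\,\big]^+}{1+p}.$$

To obtain (11), use $c_2-|b|c_1=(1-a|b|)\sqrt{K_{22}}$ and the identity

$$|(1+p)x-py|^2=(1+p)|x|^2-p|y|^2+p(1+p)|x-y|^2. \qquad■$$

## Appendix B. Proof of Theorem V.4

Take any sequence of codes with $\hat R_1\to\log(1+P_1)$. Their full-power matrices $K$ converge to $\mathrm{diag}(P_1,P_2)$. It suffices to show that $(\hat R_1,\hat R_2)\in\mathcal R(K)$ for all but finitely many of them. All limits below are along this sequence.

*The candidate scheme.* For a unit vector $u$, let $\sigma(u)=uM_2u^*/uM_1u^*$. Taking $B=B_u$ in (9) shows that $s(u)\ge\Sigma_2\sigma(u)$. Let $u$ maximize $\sigma$ among unit vectors with $r(u)\ge e^{\hat R_1}$. By Lemma II.3(d) and compactness, $u\to u_0$ after a choice of phases. We must show that

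$$e^{\hat R_1+\hat R_2}\le\Sigma_2\,\sigma(u). \tag{24}$$

On unit vectors, $r$ and $\sigma$ are Rayleigh quotients with a common denominator. Their joint range is convex by the Toeplitz–Hausdorff theorem. Also $e^{\hat R_1}<1+p$ strictly, since an input with finitely many values cannot attain the Gaussian capacity.

Lagrange duality therefore gives $\lambda\ge0$ and $\mu>0$ such that $\lambda r+\mu\sigma\le1$ on unit vectors and $\lambda e^{\hat R_1}+\mu\sigma(u)=1$. Consequently

$$M_1u^*=\lambda M_0u^*+\mu M_2u^*, \tag{25}$$

and (24) is equivalent to

$$e^{-\hat R_1}\ge\lambda+\mu e^{\hat R_2}/\Sigma_2. \tag{26}$$

*Coordinates.* Complete $u^*$ to an orthonormal basis $(u^*,v)$, with $v\to w/|w|$. In this basis write

$$\langle m,z,k\rangle=\begin{bmatrix}m&mz^*\\ mz&k+m|z|^2\end{bmatrix},\qquad M_j=\langle m_j,z_j,k_j\rangle\quad(j=0,1,2).$$

Then $\det\langle m,z,k\rangle=mk$, and

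$$\det\big(\langle m,z,k\rangle-\langle m',z',k'\rangle\big)=(m-m')(k-k')-mm'|z-z'|^2. \tag{27}$$

For $j=1,2$ we have $m_j=1-|ug_j^*|^2/\Sigma_j$ and $k_j=1/(\Sigma_jm_j)=1/(1+|g_jv|^2)$. Three facts hold in the limit:

- $z_1=z_0$, by (6).
- $ug_1^*\ne0$, because $r(u_0)>1$.
- $k_2<k_1$, because (21) says that $|g_2w|>|g_1w|$.

*Case 1: $z_2=z_1$ in the limit.* Since $\det(M_2-M_1)\le0$, (27) gives $m_2\ge m_1$ in the limit. Equality would make $g_1$ and $g_2$ parallel, so that $g_2=|b|g_1$ and $m_2<m_1$, a contradiction. Hence $\sigma(u)>1$ eventually, and (24) follows from Lemma III.1(a).

*Case 2: $z_2\ne z_1$ in the limit.* Equation (25) gives $m_1(z_1-z_0)=\mu m_2(z_2-z_0)$, so $\mu\to0$. Define

$$\tilde k=\frac{k_1+k_2}2,\qquad\frac1{\tilde m}=\frac1{m_1}+\frac{|z_1-z_2|^2}{\tilde k-k_2},\qquad N_0=\langle\tilde m,z_2,k_2\rangle,\qquad N_1=\langle m_1,z_1,\tilde k\rangle,$$

and define $t$ by $(1-1/t)\tilde m=\mu m_2$. Then $t\to1$ from above.

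The hypotheses of Lemma III.3 hold eventually:

- By (27) and $\tilde m<m_1$, the matrix $\Delta=N_1-N_0$ is positive semidefinite of rank one.
- The matrix $I-N_1=\Pi_1/\Sigma_1+(k_1-\tilde k)vv^*$ has a positive definite limit, since $ug_1^*\neq0$ in the limit. Hence $N_t\prec I$.
- If $\tilde m\ge m_2$, then $M_2\preceq N_0\prec I$, although $I-M_2$ is singular. Hence $\tilde m<m_2$, and $0\prec N_0\preceq M_2$.

By (25) and the choice of $t$,

$$N_tu^*=tM_1u^*-(t-1)\frac{\tilde m}{m_2}M_2u^*=t\lambda M_0u^*.$$

It follows that $N_t\succeq N_tu^*uN_t/(uN_tu^*)=t\lambda M_0$, and (12) gives $E(t)\ge t\lambda$. Since $N_1\preceq M_1$, we also have $e^{-\hat R_1}\ge E(1)$. Finally,

$$(1-1/t)\det N_0=\mu m_2k_2=\mu/\Sigma_2.$$

Substituting these three facts into (18) proves (26). ■

## Appendix C. Proof of Theorem VI.3

Take $P_1=3$, $a=4/(3|b|)$ and $P_2=|b|^4$, and let $|b|\to\infty$. Put $S=aX_2$.

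*A constraint on $\mathcal R^{(\mathrm G)}$.* Fix an admissible $K$ and a vector $u$, with Gaussian inputs. Write $U=U_u$, $r=r(u)$, $x=\mathbb E[SU^*]$, $y=\mathbb E[Y_1U^*]$ and $V_S=\mathrm{Var}(S)$. The definition of $r$ gives $r-1=r|y|^2/\Sigma_1-|x|^2/V_S$. The real inequality $(A^2-B^2)(C^2-D^2)\le(AC-BD)^2$ now yields

$$\mathrm{Var}(rY_1-S)-r\,\mathrm{Var}(Y_1-S)=(r\Sigma_1-V_S)(r-1)\le|ry-x|^2.$$

Hence $\mathrm{Var}(rY_1-S\,|\,U)\le r\,\mathrm{Var}(X_1+Z_1)\le4r$. We also have

$$X_1+X_2/|b|=(1-r/4)Y_1+\tfrac14(rY_1-S)-Z_1,$$

and therefore

$$\mathrm{Var}\big(X_1+X_2/|b|\ \big|\ Y_1,U\big)\le\frac r4-\frac r2+1=1-\frac r4.$$

Lemma II.3(a) with $H=\Pi_2$ gives $s(u)\le\Sigma_1\big(1+|b|^2(1-r/4)\big)$. Moreover $|b|^2\Sigma_1\le(16/9+o(1))P_2$, uniformly in $K$. So every point of $\mathcal R^{(\mathrm G)}$ satisfies

$$\frac14\,e^{R_1}+\frac9{16}\,\frac{e^{R_1+R_2}}{P_2}\le1+o(1). \tag{28}$$

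The left side is convex in $(R_1,R_2)$, so (28) also holds on the convex hull.

*A scheme with power control.* During half of the block the cognitive transmitter is silent, and the rates are $(0,\log(1+P_2))$. During the other half, use Th. IV.1 with $K=\mathrm{diag}(6,P_2)$ and $U_u$ proportional to $U'=X_1+\frac{12}{11}S$. The average cognitive power is $3$.

We have $\mathrm{Var}(U'|X_2)=6$, while $\mathrm{Var}(U'|Y_1)$ and $\mathrm{Var}(U'|Y_2)$ both tend to $150/121$. Taking $B=B_u$, the second half achieves $e^{R_1}\to121/25$ and $e^{R_1+R_2}/P_2\to1$. Over the whole block, $e^{R_1}\to11/5$ and $e^{R_1+R_2}/P_2\to1$.

After each rate is lowered by 0.1 bits, the left side of (28) tends to

$$\frac{11}{20}\,2^{-0.1}+\frac9{16}\,2^{-0.2}>1.002.$$

So the lowered pair violates (28) for large $|b|$. ■

## References

[1] S. Rini, D. Tuninetti, and N. Devroye, "Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results," arXiv:1010.5806, 2010.

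[2] N. Devroye, P. Mitran, and V. Tarokh, "Achievable rates in cognitive radio channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[3] W. Wu, S. Vishwanath, and A. Arapostathis, "Capacity of a class of cognitive radio channels: Interference channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] A. Jovičić and P. Viswanath, "Cognitive radio: An information-theoretic perspective," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] I. Marić, R. D. Yates, and G. Kramer, "Capacity of interference channels with partial transmitter cooperation," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[6] I. Marić, A. Goldsmith, G. Kramer, and S. Shamai, "On the capacity of interference channels with one cooperating transmitter," *European Trans. Telecommunications*, vol. 19, 2008.

[7] S. Rini, E. Kurniawan, and A. Goldsmith, "Primary rate-splitting achieves capacity for the Gaussian cognitive interference channel," arXiv:1204.2083, 2012.

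[8] J. Jiang, I. Marić, A. Goldsmith, S. Shamai, and S. Cui, "On the capacity of a class of cognitive Z-interference channels," arXiv:1007.1811, 2010.

[9] M. Vaezi and M. Vu, "Superposition coding-based bounds and capacity for the cognitive Z-interference channels," arXiv:1101.1920, 2011.

[10] S. Rini, D. Tuninetti, and N. Devroye, "New inner and outer bounds for the memoryless cognitive interference channel and some new capacity results," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[11] N. Liu, I. Marić, Y. Cheng, A. Goldsmith, and S. Shamai, "Capacity bounds and exact results for the cognitive Z-interference channel," arXiv:1112.2483, 2011.

[12] S. Rini and C. Huppert, "On the capacity of the cognitive interference channel with a common cognitive message," arXiv:1208.3984, 2012.

[13] M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[14] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

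[15] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[16] R. Bustin, M. Payaró, D. P. Palomar, and S. Shamai, "On MMSE properties and I-MMSE implications in parallel MIMO Gaussian channels," arXiv:1203.5638, 2012.

[17] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[18] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[19] T. Liu and S. Shamai, "A note on the secrecy capacity of the multiple-antenna wiretap channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[20] M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, 1985.
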